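# Geometric Building Blocks for Scalar Amplitudes at All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree-level amplitudes of scalar effective field theories can be assembled from vertices that are on-shell covariant under field redefinitions with derivatives. We extend this construction to renormalized amplitudes at every loop order, for massive scalars with arbitrary local interactions. Any local connection on the field configuration manifold determines a finite, pole-free map from classical fields to mean fields. These maps make the mean fields of all bases into charts on one manifold, on which the minimally subtracted effective action is a scalar. They lead to an exact expression for correlation functions in terms of on-shell covariant vertices. We then show that some input beyond the action is unavoidable. Already at one loop, a pole-free transformation of the mean field that depends only on the action and the redefinition cannot respect composition. Allowing redefinitions with position-dependent coefficients, we prove this for every theory whose one-loop four-point amplitude has a crossed-channel cut. For a simple model we prove it using Poincaré-invariant redefinitions alone.

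## 1 Introduction

A scattering experiment cannot tell which fields were used to predict its outcome. In an Effective Field Theory (EFT), the actions $S[\phi]$ and

$$
\widetilde S[\widetilde\phi]=S\big[F[\widetilde\phi]\big]
\tag{1.1}
$$

give the same on-shell amplitudes for any local redefinition $\phi=F[\widetilde\phi]$, although their Feynman rules differ. Geometric methods aim to make this invariance visible term by term. Field space geometry does so for redefinitions without derivatives [2]. Functional geometry accommodates derivatives by treating $F$ as a change of chart on the manifold of field configurations [3–5].

Building on Ref. [5], Cohen, Li and Zhang [1] showed that tree-level amputated correlation functions obey

$$
\mathcal M_{1\dots n}=\mathcal F_{1\dots n}\big(\Delta^{ab},\{V_{a_1\dots a_m}\}\big)=\mathcal F_{1\dots n}\big(\Delta^{ab},\{\mathcal V_{a_1\dots a_m}\}\big).
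\tag{1.2}
$$

Here $\mathcal F$ is the sum over tree diagrams, and $\Delta$ and $V$ are the usual propagator and vertices. The vertices $\mathcal V$ are defined with a connection, and they transform as tensors at the vacuum when the external legs are on shell. Whether such building blocks exist for loop amplitudes and one-particle-irreducible (1PI) effective actions was left open in Ref. [1]. The later off-shell construction for massless theories in Ref. [6] is also restricted to tree level.

The difficulty is that the 1PI action is not a scalar under $F$. Two bodies of work address this.

- **Changing the effective action.** The Vilkovisky–DeWitt action [7, 8] is a scalar by construction. Its S-matrix and the renormalization of normal coordinates were studied in Refs. [9, 10], and recent treatments include Refs. [11, 12]. It does not generate the correlation functions of $\phi$. Another option is to add variables for all composite operators [13].
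- **Changing the transformation of the mean field.** Cohen, Lu and Sutherland [4] found a corrected transformation at one loop and deduced the on-shell covariance of $\mathcal M$ to that order. Along a one-parameter family of bases, the 1PI action obeys a first-order flow equation [14], which Tyutin established to all orders after renormalization [15]. It is analogous to the Nielsen identity [16]; see also Refs. [17, 18].

A flow relates two bases along a chosen path. To speak of tensors, one needs transformations between all pairs of bases that agree under composition. This is automatic at tree level. We will see that it is a real constraint at loop level.

Our first result is that any local connection supplies such transformations. We obtain them by running the flow of Ref. [15] from the given basis to normal coordinates, separately at each background. This gives Eq. (1.2) for renormalized correlation functions at every loop order, off shell and away from the vacuum; see Eq. (3.13). Our second result is that no such transformations can be built from the action and the redefinition alone. The obstruction is the one-loop amplitude. To our knowledge it has not been identified before.

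Section 2 sets up renormalized correlation functions. Section 3 constructs the transformation of the mean field and the covariant vertices. Section 4 derives the obstruction, first in an example and then in general. We conclude in Sec. 5. Two technical steps are given in the appendices.

## 2 Renormalized amplitudes on the field configuration manifold

This section fixes our assumptions and collects the standard facts that we use.

### 2.1 Preliminaries

We consider finitely many real scalars in $d=4-2\epsilon$ dimensions, in the notation of Ref. [1]. An index $a$, or a numeral, stands for a flavor and a momentum. Repeated indices are summed and integrated. Functional derivatives are denoted by commas, or by primes when indices are suppressed.

All objects are formal power series in the fields, in $\hbar$, and in an inverse cutoff $1/\Lambda$. An object is *local* if its Taylor kernels at each order are polynomials in the momenta, times a momentum-conserving $\delta$-function. Lorentz indices are contracted with the metric, and classical coefficients do not depend on $d$. Local objects may contain external fields, in which we also expand. This includes the case of position-dependent coefficients.

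The action $S$ is local, with its classical vacuum at $\phi=0$. At $\Lambda=\infty$ its quadratic part describes ordinary scalars with positive masses. A field redefinition is a local map $F$ with $F[0]=0$, whose linear part at $\Lambda=\infty$ is a constant invertible matrix. These conditions refer to vanishing external fields. Such maps form a group.

We also fix a local torsion-free connection $\Gamma^a_{bc}$. A connection that is local in one basis is local in all. The Levi-Civita connection of the metric in Sec. 4.3 of Ref. [1] is an example.

Loops produce nonlocal objects, so we need a weaker condition as well. A set of momenta summing to zero is *nonsingular* if it avoids the Landau singularities of all 1PI graphs, to the loop order considered. The legs of these graphs carry sums over disjoint, possibly empty, subsets of the momenta. An object is *regular* if its kernels are ultraviolet finite and analytic at all nonsingular sets. Momenta of external fields count as members of the set.

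Local objects and renormalized 1PI functions are regular. A propagator is not. Merging momenta or appending a zero momentum keeps a set nonsingular. Regularity is therefore preserved by functional differentiation, by composition of maps, and by inversion of a map of the form $\mathrm{id}+\mathcal O(\hbar)$.

For on-shell statements we assume that generic on-shell momenta are nonsingular. This is the usual premise of the reduction formula in massive perturbation theory (cf. Ref. [15]). The off-shell identities do not use it.

### 2.2 Amplitudes and correlation functions

Let $\mathcal S[\varphi]$ be the 1PI action of $S$ in minimal subtraction, where $\varphi$ is the mean field. The full propagator $\mathcal D^{ab}$ is the inverse of $\mathcal D^{-1}_{ab}=\mathcal S_{,ab}$. We define $\mathcal M_{1\dots n}[\varphi]$ as the connected correlation function in the presence of the source $-\mathcal S_{,a}[\varphi]$, amputated with $\mathcal D$.

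Inverting the Legendre transform gives

$$
\sum_{n\ge3}\frac{1}{n!}\mathcal M_{1\dots n}h^1\cdots h^n
=\underset{\eta}{\rm ext}\Big\{\mathcal S[\varphi+\eta]-\mathcal S[\varphi]-\mathcal S_{,a}\eta^a-h^a\mathcal D^{-1}_{ab}\eta^b+\tfrac12h^a\mathcal D^{-1}_{ab}h^b\Big\},
\tag{2.1}
$$

where "ext" denotes the value at the stationary point. Equivalently, $\mathcal M=\mathcal F(\mathcal D,\{\mathcal S_{,a_1\dots a_m}\})$.

A bar denotes evaluation at the quantum vacuum, where $\overline{\mathcal S}_{,a}=0$. A wave function $\Psi^a$ is a plane wave whose flavor vector $\psi^i$ and momentum $P$ satisfy

$$
\overline{\mathcal D}{}^{-1}_{ij}(P^2)\,\psi^j=0,\qquad
\psi^i\,\frac{\partial\overline{\mathcal D}{}^{-1}_{ij}}{\partial P^2}\,\psi^j=1 .
\tag{2.2}
$$

Amplitudes are $\mathcal A=\Psi^1\cdots\Psi^n\,\overline{\mathcal M}_{1\dots n}$. As in Ref. [1], the symbol $\overset{\rm OS}{=}$ means equality at the vacuum after all external indices are contracted with wave functions.

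### 2.3 Minimal subtraction and changes of variables

Let $I[\xi]$ be a local action for a quantum field $\xi$, possibly with external fields. Write $G_I[\xi]$ for its minimally subtracted 1PI action. The renormalized insertion of a local functional $O$ is

$$
\langle O\rangle_I[\xi]=\frac{\partial}{\partial\kappa}G_{I+\kappa O}[\xi]\Big|_{\kappa=0}.
\tag{2.3}
$$

For a local vector field $X^a$, we define $\langle X^a\rangle_I$ by taking $O=K_aX^a$ with $K$ external. Insertions are sums of renormalized 1PI graphs, so they are regular.

We use three properties.

a) Let $\widetilde I[\widetilde\xi]=I[L\widetilde\xi+\xi_*]$, where the linear redefinition $L$ and the shift $\xi_*$ are local and depend only on external fields. Then $G_{\widetilde I}[\widetilde\xi]=G_I[L\widetilde\xi+\xi_*]$.

b) Passing from $I$ to $G_I$ commutes with local substitutions of external scalar fields.

c) For every local vector field $X$,

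$$
\langle X^aI_{,a}\rangle_I=\langle X^a\rangle_I\;G_{I,a}.
\tag{2.4}
$$

These are forms of the quantum action principle [19, 20]. Appendix A recalls their derivation.

## 3 Geometry of the mean field

We first relate the ordinary 1PI action to a scalar. From this relation we obtain the transformation of the mean field, and then the covariant vertices.

### 3.1 A quantum chart

The geodesic leaving $\phi$ with velocity $\xi$ reaches $\phi+\eta(\xi)$ at unit time, where

$$
\eta^a(\xi)=\xi^a-\sum_{m\ge2}\frac1{m!}\Gamma^a_{(1\dots m)}[\phi]\,\xi^1\cdots\xi^m .
\tag{3.1}
$$

The coefficients are the generalized Christoffel symbols of Ref. [1], and they are local. Treat $\phi$ as an external field and define

$$
\eta_\tau(\xi)=\tau^{-1}\eta(\tau\xi),\qquad
I_\tau[\phi;\xi]=S[\phi+\eta_\tau(\xi)],\qquad
G_\tau=G_{I_\tau}.
\tag{3.2}
$$

The free propagator does not depend on $\tau$, and each vertex is polynomial in $\tau$.

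At $\tau=0$, property (a) gives $G_0[\phi;\xi]=\mathcal S[\phi+\xi]$. At $\tau=1$, the Taylor coefficients of $I_1$ are the symmetrized covariant derivatives $S_{;(1\dots m)}$. Thus

$$
\widehat{\mathcal S}[\phi]\equiv G_1[\phi;0]
\tag{3.3}
$$

is DeWitt's effective action [8], minimally subtracted.

Under a change of basis, with the connection transformed as usual, geodesics map to geodesics. Hence $\widetilde I_1[\widetilde\phi;\widetilde\xi]=I_1\big[F[\widetilde\phi];F'[\widetilde\phi]\widetilde\xi\big]$. This change is linear in the quantum field. By (a) and (b), the functional (3.3) in the new basis is $\widehat{\mathcal S}\circ F$. So $\widehat{\mathcal S}$ remains a scalar after subtraction, including when $F$ contains derivatives.

To connect the endpoints, note that $\partial_\tau I_\tau=X_\tau^a\,\partial I_\tau/\partial\xi^a$, where

$$
X_\tau^a=\Big[\Big(\frac{\partial\eta_\tau}{\partial\xi}\Big)^{-1}\partial_\tau\eta_\tau\Big]^a=-\tfrac12\Gamma^a_{bc}\xi^b\xi^c+\mathcal O(\xi^3).
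$$

The inverse is a geometric series in $\xi$, so $X_\tau$ is local. Equation (2.4) then gives a flow equation of the type in Ref. [15]:

$$
\partial_\tau G_\tau=\langle X^a_\tau\rangle\,\frac{\partial G_\tau}{\partial\xi^a},
\tag{3.4}
$$

where the insertion is computed with $I_\tau$. Its characteristic ending at $\xi_1=0$ obeys

$$
\xi_\tau^a=\int_\tau^1d\tau'\,\langle X^a_{\tau'}\rangle[\phi;\xi_{\tau'}].
\tag{3.5}
$$

We solve this by iteration, starting from $\xi_\tau=0$. Since $\langle X_\tau\rangle=\mathcal O(\xi^2)+\mathcal O(\hbar)$, every iterate is $\mathcal O(\hbar)$. On such arguments $\partial\langle X_\tau\rangle/\partial\xi$ is also $\mathcal O(\hbar)$. Each iteration therefore fixes one more order in $\hbar$, and the solution exists and is unique.

At a given order, each kernel of $\xi_\tau$ is a finite sum of products of renormalized 1PI kernels, joined without propagators. All the $\tau$ integrals are integrals of polynomials. Hence

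$$
Q[\phi]\equiv\phi+\xi_0[\phi]=\phi+\mathcal O(\hbar)
$$

is regular and has a regular inverse.

By Eqs. (3.4) and (3.5), $G_\tau[\phi;\xi_\tau]$ is independent of $\tau$. Equating its values at $\tau=0$ and $\tau=1$ gives

$$
\boxed{\;\mathcal S\big[Q[\phi]\big]=\widehat{\mathcal S}[\phi]\;}
\tag{3.6}
$$

to all loop orders. The ordinary 1PI action is thus the scalar $\widehat{\mathcal S}$ written in the chart $\varphi=Q[\phi]$.

### 3.2 Transformation of the mean field

Each basis has its own map $Q$, computed from the action and connection in that basis. For $\phi=F[\widetilde\phi]$, define

$$
\Phi=Q\circ F\circ\widetilde Q^{-1}=F+\mathcal O(\hbar).
\tag{3.7}
$$

This map is regular. Applying Eq. (3.6) in both bases, we find

$$
\widetilde{\mathcal S}=\widehat{\mathcal S}\circ F\circ\widetilde Q^{-1}=\mathcal S\circ\Phi .
\tag{3.8}
$$

When two redefinitions are composed, the map $Q$ of the intermediate basis cancels. The maps $\Phi$ therefore compose exactly as the maps $F$ do. The mean fields of all bases are charts on one manifold, and the renormalized 1PI action is a scalar on it.

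Equation (3.8) shows that $\Phi$ maps vacuum to vacuum. At that point the inverse propagator transforms as a tensor, with a regular invertible Jacobian. Both conditions in Eq. (2.2) are then preserved when $\Psi$ transforms as a vector. We call an object *on-shell covariant* if it transforms as a tensor under $\Phi$, up to terms that are $\overset{\rm OS}{=}0$. At tree level this is the definition in Ref. [1].

The map $\Phi$ depends on the connection, but its action on solutions does not. To see this, apply Eq. (3.8) to $S+K_a(F^{-1})^a$, with $K$ external. In the new basis the added term is $K_a\widetilde\phi^a$, which enters no 1PI loop. The terms linear in $K$ give

$$
\widetilde\varphi^a=\big\langle(F^{-1})^a\big\rangle_S[\varphi]+\mathcal S_{,b}[\varphi]\,\frac{\partial\Phi^b}{\partial K_a}\Big|_{K=0},
\qquad \varphi=\Phi[\widetilde\varphi].
\tag{3.9}
$$

The last term vanishes on solutions. Differentiating at the vacuum and using Eq. (2.2), we also obtain

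$$
\widetilde\Psi^a=\overline{\big\langle(F^{-1})^a\big\rangle}_{,b}\,\Psi^b .
\tag{3.10}
$$

The on-shell Jacobian is therefore the one-particle matrix element of the renormalized composite field $\widetilde\phi$, for every choice of connection.

### 3.3 On-shell covariant building blocks

Let $\mathcal G^a_{bc}[\varphi]$ be the components of the original connection in the chart $\varphi=Q[\phi]$:

$$
\mathcal G^a_{bc}\;Q^b_{,e}\,Q^c_{,f}=Q^a_{,d}\,\Gamma^d_{ef}-Q^a_{,ef}.
\tag{3.11}
$$

They are regular. By Eq. (3.7), they transform as a connection under $\Phi$. Semicolons on $\mathcal S$ will refer to $\mathcal G$, and semicolons on $S$ and $\widehat{\mathcal S}$ to $\Gamma$.

Define

$$
\mathcal V_{1\dots m}=\mathcal S_{;(1\dots m)}+\mathcal G^c_{(1\dots m)}\,\mathcal S_{,c}+\sum_{a\in\rm ext}\mathcal G^c_{(1\dots\hat a\dots m)}\,\mathcal D^{-1}_{ca}.
\tag{3.12}
$$

The sum runs over the external legs attached to the vertex, and $\hat a$ means that the index is omitted. Then, at every loop order and for all $n\ge3$,

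$$
\boxed{\;\mathcal M_{1\dots n}=\mathcal F_{1\dots n}\big(\mathcal D^{ab},\{\mathcal S_{,a_1\dots a_m}\}\big)=\mathcal F_{1\dots n}\big(\mathcal D^{ab},\{\mathcal V_{a_1\dots a_m}\}\big).\;}
\tag{3.13}
$$

For example, $\mathcal M_{123}=\mathcal V_{123}$ and $\mathcal M_{1234}=\mathcal V_{1234}-(\mathcal D^{ab}\mathcal V_{a12}\mathcal V_{b34})_{\text{3 terms}}$.

To prove Eq. (3.13), we use the normal coordinate argument of Ref. [1] in the mean-field chart. In Eq. (2.1), substitute

$$
\eta=\xi-\gamma(\xi),\qquad \gamma^c(\xi)=\sum_{m\ge2}\frac1{m!}\mathcal G^c_{(1\dots m)}\xi^1\cdots\xi^m .
$$

This does not change the stationary value. The Taylor coefficients of $\mathcal S[\varphi+\eta]$ in $\xi$ are $\mathcal S_{;(1\dots m)}$. Also, $\mathcal S_{;ab}+\mathcal G^c_{ab}\mathcal S_{,c}=\mathcal D^{-1}_{ab}$. With $\xi=h+\zeta$, the expression in braces becomes

$$
\tfrac12\zeta^a\mathcal D^{-1}_{ab}\zeta^b
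+\sum_{m\ge3}\frac1{m!}\big(\mathcal S_{;(1\dots m)}+\mathcal G^c_{(1\dots m)}\mathcal S_{,c}\big)\xi^1\cdots\xi^m
+h^a\mathcal D^{-1}_{ac}\gamma^c(\xi).
$$

Its stationary value in $\zeta$ is a sum over trees with propagator $\mathcal D$. The vertices follow by differentiating with respect to $h$ on external legs and $\zeta$ on internal legs. They are exactly Eq. (3.12), which proves the identity.

It remains to check covariance. The first term of Eq. (3.12) is a tensor, by Eq. (3.8). The second vanishes at the vacuum. The third vanishes against a wave function, because $\mathcal G$ is regular and cannot cancel the zero in Eq. (2.2). Therefore

$$
\mathcal D^{-1}_{ab}\overset{\rm OS}{=}\mathcal S_{;ab},\qquad
\mathcal V_{1\dots m}\overset{\rm OS}{=}\mathcal S_{;(1\dots m)},\qquad
Q^{1'}_{,1}\cdots Q^{m'}_{,m}\,\mathcal S_{;(1'\dots m')}=\widehat{\mathcal S}_{;(1\dots m)} .
\tag{3.14}
$$

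Every building block in the last expression of Eq. (3.13) is thus finite and on-shell covariant. Each tree gives a separately basis-independent contribution to the renormalized amplitude. At $\hbar=0$ we have $Q=\mathrm{id}$ and $\mathcal G=\Gamma$, and we recover Eq. (1.2).

### 3.4 One loop and the relation to field space geometry

The first iteration of Eq. (3.5) gives, with poles subtracted,

$$
Q^c=\phi^c-\frac{i\hbar}{2}\,\Gamma^c_{ab}\int_0^1d\tau\,\Delta_\tau^{ab}+\mathcal O(\hbar^2),
\qquad
(\Delta_\tau^{-1})_{ab}=S_{,ab}-\tau\,\Gamma^c_{ab}S_{,c}.
\tag{3.15}
$$

Contracting the correction with $S_{,c}$ yields $\frac{i\hbar}2\big[\mathrm{Tr}\log\Delta_\tau^{-1}\big]_{\tau=0}^{\tau=1}$. This is the one-loop difference $\widehat{\mathcal S}-\mathcal S$, as Eq. (3.6) requires.

Now take a two-derivative theory with metric $g_{ij}$, potential $U$, and the Levi-Civita connection. On constant fields, Eq. (3.15) becomes, in the $\overline{\rm MS}$ scheme,

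$$
Q^k=\phi^k-\frac{\hbar}{32\pi^2}\Gamma^k_{ij}\int_0^1d\tau\Big[\mathsf m_\tau\Big(\log\frac{\mathsf m_\tau}{\mu^2}-1\Big)g^{-1}\Big]^{ij},
\qquad
(\mathsf m_\tau)^i{}_j=g^{il}\big(U_{,lj}-\tau\Gamma^k_{lj}U_{,k}\big).
$$

So $Q$ restricts to a map of the target manifold. Its functional derivatives nevertheless involve the bubble function

$$
B(p^2)=-\int_0^1dy\,\log\frac{M^2-y(1-y)p^2-i0}{\mu^2},
\tag{3.16}
$$

where $M$ is the mass in the loop.

As a check, write a free field of mass $M$ as $\phi+\frac c2\phi^2$, and set $z=p^2-M^2$. The cubic vertex is $c(z_1+z_2+z_3)$, and $\Gamma=c$ at the origin. Keeping only nonpolynomial corrections, the self-energy graph and Eq. (3.15) give

$$
\overline{\mathcal D}{}^{-1}=z+\frac{\hbar c^2}{32\pi^2}z^2B(p^2),\qquad
Q'=1-\frac{\hbar c^2}{64\pi^2}zB(p^2).
$$

The bubble cancels in $(Q')^2\,\overline{\mathcal D}{}^{-1}$, as it must. The example also shows that a nonderivative redefinition acts nonlocally on the mean field. At loop level it must be described on the field configuration manifold.

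## 4 Obstruction to a transformation law without a connection

At tree level the connection enters the vertices, but not the transformation of the field. In Sec. 3 it entered both. We now show that no other construction can make the transformation depend on $S$ and $F$ alone.

### 4.1 Preliminaries

Suppose that $\Phi$ depended only on $S$ and $F$, satisfied Eq. (3.8), and respected composition. Restrict it to redefinitions with $S\circ F=S$. It would then be a homomorphism from symmetries of $S$ to symmetries of $\mathcal S$.

We need only the infinitesimal, one-loop form of this condition. Write $\mathcal S=S+\hbar W+\dots$ and $[X,Y]=Y'X-X'Y$. A *connection-free law* assigns to each local vector field $X$ with $X\cdot S'=0$ a correction $X\to X+\hbar X^{(1)}$, such that

$$
X^{(1)}\cdot S'+X\cdot W'=0,
\tag{4.1}
$$

$$
[X,Y]^{(1)}=[X,Y^{(1)}]+[X^{(1)},Y].
\tag{4.2}
$$

We require $X^{(1)}$ to be regular and linear in $X$, with $1/\Lambda$ treated as a constant. We also require momentum conservation: if the coefficients of $X$ inject momentum $q$, so does $X^{(1)}$. We do not assume that $X^{(1)}$ is given by Feynman graphs.

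The arguments below use only that $W$ is regular and gives the correct one-loop amplitudes. They therefore apply to any effective action for the same fields with these properties.

The symmetries we use have the form $X^a=\omega^{ab}S_{,b}$, with $\omega$ antisymmetric. Every action has such symmetries, and they vanish on its solutions [21].

### 4.2 An example

Take a complex scalar $\sigma$ and a real scalar $\chi$, with

$$
S=\int_x\Big[\sigma^*\mathcal K_\chi\sigma+\tfrac12(\partial\chi)^2-\tfrac12M^2\chi^2\Big],
\qquad
\mathcal K_\chi=-\partial^2-m^2-\tfrac\lambda2\chi^2 .
\tag{4.3}
$$

*For $\lambda\ne0$ this theory has no connection-free law, even if only Poincaré-invariant redefinitions are allowed.*

Consider the transformations

$$
X:\ \delta\sigma=i\mathcal K_\chi\sigma,\qquad
Y:\ \delta\sigma=i\mathcal K_\chi^2\sigma,
$$

with $\delta\chi=0$ in both cases. Since $\mathcal K_\chi$ is real and symmetric, both preserve $S$. They also commute, so the left side of Eq. (4.2) is zero.

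Set $\chi=0$. There $S_{,\chi}$ vanishes, as do the $\chi$ derivatives of $X$ and $Y$. The $\chi$ components of $X^{(1)}$ and $Y^{(1)}$ therefore drop out of Eq. (4.1) and of the $\sigma,\sigma^*$ components of Eq. (4.2). What remains of $S$ is quadratic, and what remains of $X$ and $Y$ is linear.

Take four legs $\sigma(p_1),\sigma^*(p_2),\sigma(p_3),\sigma^*(p_4)$, and put $z_j=p_j^2-m^2$. Let $w$ be the corresponding kernel of $W$. Let $x_j$ and $y_j$ be the cubic kernels of $X^{(1)}$ and $Y^{(1)}$ whose output is contracted with leg $j$. The Lie derivative along $X$ multiplies each kernel by $i(z_1-z_2+z_3-z_4)$. The same holds for $Y$ with $z_j\to z_j^2$. Equations (4.1) and (4.2) give

$$
\sum_jz_jx_j=-i(z_1-z_2+z_3-z_4)\,w,
\tag{4.4}
$$

$$
(z_1-z_2+z_3-z_4)\,y_1=(z_1^2-z_2^2+z_3^2-z_4^2)\,x_1 .
\tag{4.5}
$$

Near a generic on-shell point, the four $z_j$ can be varied independently. We approach that point in two ways.

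- Along $z=\rho\,(1,0,0,0)$, Eq. (4.4) gives $x_1=-iw$.
- Along $z=\rho\,(1,2,1,0)$, Eq. (4.5) gives $0=-2\rho^2x_1$, so $x_1=0$.

Since $x_1$ is continuous, $w$ must vanish on shell. But $w$ on shell is the one-loop amplitude, which comes from a loop of $\chi$:

$$
w=\frac{\lambda^2}{32\pi^2}\Big[B\big((p_1+p_2)^2\big)+B\big((p_1+p_4)^2\big)\Big].
$$

This is nonzero, which proves the claim. It is also nonpolynomial, so no finite counterterm can remove the contradiction.

The example clarifies the status of the metric in Ref. [1]. The action (4.3) is in a Warsaw-like basis with constant metric. The redefinition $\sigma\to e^{i\mathcal K_\chi/\Lambda^2}\sigma$ leads to another basis with the same action. It is nonlinear, so it does not preserve the flat connection. The prescription of Ref. [1] thus fixes a connection once a Warsaw-like basis has been chosen up to nonderivative redefinitions. That choice is information beyond the action, and it is enough for Sec. 3.

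### 4.3 General theories

The example relied on two commuting symmetries. In a general theory we use locality instead. We now allow position-dependent coefficients, as Sec. 3 does. We take a basis in which the quadratic action is canonical, and assume that $S$ has a bounded number of derivatives at each order in $1/\Lambda$. We will show:

> *If a connection-free law exists, then at generic fixed energy no one-loop four-point amplitude has a branch point at any finite complex scattering angle.*

The idea is to compute one kernel of a corrected commutator in two ways. Locality makes it rational in the angle, while Eq. (4.2) relates it to the one-loop amplitude.

**Kinematics.** Let $e_1,\dots,e_4$ be on-shell plane waves with $p_1+p_2=-(p_3+p_4)=(\sqrt s,\mathbf 0)$, at generic fixed $s$. The spatial momenta lie in a plane, with $\mathbf p_1$ at angle $\theta$ and $\mathbf p_3$ at angle $\theta'$. Both angles range over small intervals around generic values.

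Write $f(\theta-\theta')$ for the one-loop amplitude. We work to any fixed order in $1/\Lambda$. "Rational" will mean rational in $e^{i\theta}$ at fixed $\theta'$.

Equations (4.1) and (4.2) are identities among kernels. We may therefore evaluate them on finite sums of plane waves, dropping the overall $\delta$-function. We track legs 3 and 4 with commuting parameters obeying $\alpha_3^2=\alpha_4^2=0$.

**Background.** Let $\Delta$ and $V$ be the classical propagator and cubic vertex at $\phi=0$. Then

$$
\phi_0=\alpha_3e_3+\alpha_4e_4-\alpha_3\alpha_4\,\Delta V(e_3,e_4)
$$

solves $S'[\phi_0]=0$. Put $H=S''[\phi_0]$. For $r=1,2$, define

$$
\psi_r=e_r-\alpha_3\,\Delta V(e_r,e_3)-\alpha_4\,\Delta V(e_r,e_4).
$$

The terms of order $1$, $\alpha_3$ and $\alpha_4$ cancel in $H\psi_r$, leaving

$$
H\psi_r=\alpha_3\alpha_4\,T_r .
\tag{4.6}
$$

The flavor components of the plane wave $T_r$ are amputated tree-level four-point functions. They are rational.

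**Symmetries.** Choose plane waves $u_1,u_2$ with small generic momenta $k_1,k_2$, independent of the angles. Define $v_r=H^{-1}u_r$. The inverse exists because all the momenta involved are off shell. Neither $\phi_0$ nor $v_r$ depends on $\theta$.

In App. B we construct field-independent antisymmetric differential operators $\omega_1,\omega_2$ such that

$$
\omega_1u_1=\psi_1,\qquad \omega_2u_2=\psi_2,\qquad \omega_1u_2=\omega_2u_1=0 .
\tag{4.7}
$$

The three terms of $\omega_r$ inject the momenta $p_r-k_r$, $p_r-k_r+p_3$ and $p_r-k_r+p_4$, with rational coefficients. The vector fields $X_r=\omega_rS'$ preserve $S$.

Every kernel below is evaluated on momenta obtained by merging members of

$$
\{p_1-k_1,\ k_1,\ p_2-k_2,\ k_2,\ p_3,\ p_4\}.
$$

This set is nonsingular for small $k_r$, so all these kernels are finite.

Write $X_r^{(1)}=\omega_rW'+b_r$. By antisymmetry of $\omega_r$, Eq. (4.1) becomes $b_r\cdot S'=0$. Differentiating once at $\phi_0$ gives $Hb_r[\phi_0]=0$. The momenta in $b_r[\phi_0]$ are $p_r-k_r$ plus sums over subsets of $\{p_3,p_4\}$. They are off shell for generic $k_r$, so $H$ can be inverted and $b_r[\phi_0]=0$. Differentiating a second time, we conclude that

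$$
b_r[\phi_0]=0,\qquad Hb_r'[\phi_0]\ \text{is antisymmetric}.
\tag{4.8}
$$

Let $Z=[X_1,X_2]$. The quantity we compute is

$$
C=\text{coefficient of }\alpha_3\alpha_4\text{ in }\ u_2\cdot Z^{(1)\prime}[\phi_0]\,v_1 .
$$

**First evaluation.** We have $Z=(\omega_2S''\omega_1-\omega_1S''\omega_2)S'$. Move the plane-wave coefficients to the left of all derivatives. Their total momenta depend on $p_1$ and $p_2$ only through $p_1+p_2$, and so do not depend on $\theta$. The differential operators have bounded order, so this step produces polynomials of bounded degree in $p_1$.

As $\theta$ varies, $Z$ therefore stays in a fixed finite-dimensional space of symmetries, with rational coordinates. The law is linear, and $u_2$, $v_1$ and $\phi_0$ are fixed. Hence $C$ is rational.

**Second evaluation.** By Eq. (4.2), $Z^{(1)}$ is the order-$\hbar$ part of

$$
[\,\omega_1\mathcal S'+\hbar b_1,\ \omega_2\mathcal S'+\hbar b_2\,].
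$$

Equation (4.7) implies $u_2\cdot\omega_1=0$ and $u_2\cdot\omega_2=-\psi_2$. Contracted with $u_2$, the terms without $b_r$ are thus $-\psi_2\cdot\mathcal S''\omega_1\mathcal S'$. Take the order-$\hbar$ part and differentiate along $v_1$ at $\phi_0$. The result is

$$
-\psi_2\cdot W''\psi_1-\psi_2\cdot(S'''v_1)\,\omega_1W'-\psi_2\cdot H\omega_1W''v_1 .
\tag{4.9}
$$

The last two terms are rational, because $W'[\phi_0]$ and $W''[\phi_0]v_1$ do not depend on $\theta$.

At order $\alpha_3\alpha_4$, the term $\psi_2\cdot W''\psi_1$ contains:

- the 1PI four-point function;
- all vertex and self-energy corrections in the two crossed channels;
- the $s$-channel vertex correction on legs 1 and 2.

The one-loop amplitude also contains the other $s$-channel corrections, tadpoles, and shifts of the external masses and wave functions. All of these are rational. So Eq. (4.9) contributes $-f$ to $C$, up to a rational function.

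For the terms with $b_r$, both $X_r$ and $b_r$ vanish at $\phi_0$. Their contribution is therefore

$$
\begin{aligned}
u_2\cdot\big(b_2'\omega_1H-\omega_1Hb_2'+\omega_2Hb_1'-b_1'\omega_2H\big)v_1
&=v_2\cdot Hb_2'\psi_1-\psi_2\cdot Hb_1'v_1\\
&=-\alpha_3\alpha_4\big(T_1\cdot b_2'v_2+T_2\cdot b_1'v_1\big),
\end{aligned}
\tag{4.10}
$$

where we used Eqs. (4.6)–(4.8). Only the value of $b_r'v_r$ at $\alpha_3=\alpha_4=0$ enters. It is an unknown function of $\theta$, but it does not depend on $\theta'$.

Comparing the two evaluations gives

$$
f(\theta-\theta')=R(\theta,\theta')+\sum_{k=1}^{J}c_k(\theta)\,\mathcal T_k(\theta,\theta').
\tag{4.11}
$$

Here $J$ is finite, and the $\mathcal T_k$ are the components of $T_1$ and $T_2$. The functions $R$ and $\mathcal T_k$ are rational, while the $c_k$ are unrestricted.

**Elimination of the unknown functions.** Choose $J+1$ angles $\theta'_j$. Over the field of rational functions, the matrix $\mathcal T_k(\theta,\theta_j')$ has a nonzero null vector $n_j(\theta)$. Equation (4.11) then implies that

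$$
\sum_{j=0}^Jn_j(\theta)\,f(\theta-\theta_j')\quad\text{is rational}.
\tag{4.12}
$$

This relation extends from the original interval by analytic continuation.

At fixed $s$, a one-loop amplitude is built from algebraic functions, logarithms and dilogarithms [22]. Its possible singularities, on all sheets, lie in a set of angles that is finite modulo $2\pi$. Choose the $\theta_j'$ so that the translates of this set are disjoint, and pick $j$ with $n_j\ne0$.

At any possible singularity of $f(\theta-\theta_j')$, all the other terms in Eq. (4.12) are meromorphic. So $f(\theta-\theta_j')$ is meromorphic there too. This proves the claim.

A two-particle threshold in a crossed channel is a branch point of the kind just excluded. Hence

$$
\boxed{\;\text{a one-loop crossed-channel cut rules out every connection-free law.}\;}
\tag{4.13}
$$

For example, $\lambda\phi^4/4!$ theory has $f=\frac{\lambda^2}{32\pi^2}[B(s)+B(t)+B(u)]$, which branches at $t=4M^2$.

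More generally, consider elastic scattering of the lightest particle, of mass $m$. The discontinuity starting at $t=4m^2$ is a phase-space integral of products of tree amplitudes, continued analytically in $s$ [23]. At $s=0$ it is a sum of squares. The obstruction is therefore present whenever this particle scatters elastically at tree level. In a free theory, by contrast, $W$ is constant and $X^{(1)}=0$ solves Eqs. (4.1) and (4.2).

## 5 Conclusions

We have extended the on-shell covariant construction of Ref. [1] to all loop orders, and determined what the extension requires.

- For massive scalar EFTs, any local connection defines a regular map $Q$ from classical fields to mean fields. The induced transformations (3.7) compose exactly, and the minimally subtracted 1PI action is a scalar under them. Their action on solutions and wave functions is independent of the connection.
- Renormalized amputated correlation functions equal the tree sums (3.13), off shell and away from the vacuum. Every propagator and vertex in these sums is finite and on-shell covariant under redefinitions with derivatives.
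- A transformation law depending only on the action and the redefinition is obstructed at one loop. With position-dependent coefficients allowed, this holds for every theory with a crossed-channel cut. In the model (4.3), Poincaré-invariant redefinitions already suffice.

These statements hold order by order in perturbation theory. We have not shown that Poincaré-invariant redefinitions produce the obstruction in every interacting theory. The construction also does not cover the nonlocal connections of Ref. [5]. Since Sec. 3 rests on the action principle, an extension to fermions and gauge-fixed vector fields appears possible. Massless particles and changes of gauge would need separate treatment.

## Appendices

### A The action principle in minimal subtraction

We use two standard results [19, 20].

1. For a local action $I$ there is a unique local $I_B=I+(\text{pure poles in }\epsilon)$, with counterterms of order $\hbar$ and higher, whose regulated 1PI action is finite. Counterterms depending on external fields are included. The factor $\mu^{2\epsilon}$ accompanies each loop.
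2. Dimensionally regulated perturbation theory allows local changes of integration variables with unit Jacobian. Traces of local operators are integrals of polynomials and vanish.

Contracting scalar field indices, or substituting local expressions for scalar fields, generates no factors of $d$. These operations therefore take pure poles to pure poles.

For property (a), the functional $I_B[L\widetilde\xi+\xi_*]$ equals $\widetilde I$ plus pure poles. By an affine change of variables, its 1PI action is that of $I_B$ evaluated at $L\widetilde\xi+\xi_*$, which is finite. Uniqueness identifies it with $\widetilde I_B$. The same argument proves (b), with no change of integration variable.

For property (c), define $O_B=\partial_\kappa(I+\kappa O)_B|_{\kappa=0}$. This is the only local functional of the form $O+(\text{pure poles})$ with a finite insertion. Indeed, at its lowest order in $\hbar$, the difference of two candidates would be both finite and a pure pole.

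The change of variables generated by $X_B$ gives

$$
\int D\xi\;X_B^a\,\big(I_{B,a}+J_a\big)\,e^{\frac i\hbar(I_B+J\cdot\xi)}=0 .
$$

Since $J_a=-G_{I,a}$, the insertion of $X_B^aI_{B,a}$ is finite and tends to $\langle X^a\rangle_IG_{I,a}$. Moreover, $X_B^aI_{B,a}$ equals $X^aI_{,a}$ plus pure poles. By uniqueness it is $(X^aI_{,a})_B$, which proves Eq. (2.4).

### B The operators $\omega_r$

Take $u_r=\hat n\,e^{-ik_r\cdot x}$, where $\hat n$ is a real unit flavor vector. Write each of the three terms of $\psi_1$ as $c\,e^{-i(k_1+q)\cdot x}$, with $c$ a flavor vector.

Let $\ell(k)$ be the cubic polynomial in the energy $k^0$ that satisfies

$$
\ell(k_1)=1,\qquad \ell(k_2)=\ell(-k_1-q)=\ell(-k_2-q)=0 .
$$

It exists for generic $k_1^0$ and $k_2^0$. It does not depend on the angles, because $q^0$ does not. Define a differential operator by

$$
y\,e^{-ik\cdot x}\ \longmapsto\ \Big[\ell(k)\,(\hat n\cdot y)\,c-\ell(-k-q)\,(c\cdot y)\,\hat n\Big]e^{-i(k+q)\cdot x}.
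$$

Pairing the result with $y'e^{-ik'\cdot x}$ sets $k'=-k-q$ and gives

$$
\ell(k)(\hat n\cdot y)(c\cdot y')-\ell(k')(c\cdot y)(\hat n\cdot y').
$$

This is antisymmetric under $(y,k)\leftrightarrow(y',k')$. The operator maps $u_1$ to $c\,e^{-i(k_1+q)\cdot x}$ and annihilates $u_2$.

Summing over the three terms defines $\omega_1$. Exchanging the labels 1 and 2 defines $\omega_2$. The coefficients are rational because the vectors $c$ are. The terms at $\alpha_3=\alpha_4=0$ do not depend on $\theta'$, as used below Eq. (4.10).

## References

[1] T. Cohen, X.-X. Li and Z. Zhang, *Geometric Building Blocks of Effective Field Theory Amplitudes*, arXiv:2509.20449.

[2] R. Alonso, E. E. Jenkins and A. V. Manohar, *Geometry of the Scalar Sector*, arXiv:1605.03602.

[3] T. Cohen, N. Craig, X. Lu and D. Sutherland, *On-Shell Covariance of Quantum Field Theory Amplitudes*, arXiv:2202.06965.

[4] T. Cohen, X. Lu and D. Sutherland, *On Amplitudes and Field Redefinitions*, arXiv:2312.06748.

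[5] T. Cohen, X. Lu and Z. Zhang, *What is the Geometry of Effective Field Theories?*, arXiv:2410.21378.

[6] A. Delgado, A. Martin and R. Wang, *Geometric Amplitudes: A Covariant Functional Approach for Massless Scalar Theories*, arXiv:2604.20099.

[7] G. A. Vilkovisky, Nucl. Phys. B 234 (1984) 125.

[8] B. S. DeWitt, *The Effective Action*, in *Quantum Field Theory and Quantum Statistics*, Hilger (1987).

[9] A. Rebhan, Nucl. Phys. B 298 (1988) 726.

[10] P. S. Howe, G. Papadopoulos and K. S. Stelle, Nucl. Phys. B 296 (1988) 26.

[11] K. Finn, S. Karamitsos and A. Pilaftsis, *Frame Covariance in Quantum Gravity*, arXiv:1910.06661.

[12] I. Kuntz and S. Liberati, *Off-shell equivalence in quantum field theory and gravity*, arXiv:2607.12644.

[13] D. Anselmi, *A General Field-Covariant Formulation of Quantum Field Theory*, arXiv:1205.3279; *A Master Functional for Quantum Field Theory*, arXiv:1205.3584.

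[14] R. E. Kallosh and I. V. Tyutin, Yad. Fiz. 17 (1973) 190.

[15] I. V. Tyutin, *Once again on the equivalence theorem*, arXiv:hep-th/0001050.

[16] N. K. Nielsen, Nucl. Phys. B 101 (1975) 173.

[17] C. Wetterich, *Field transformations in functional integral, effective action and functional flow equations*, arXiv:2402.04679.

[18] K. Falls, *Equivalence of effective actions*, arXiv:2504.17851.

[19] P. Breitenlohner and D. Maison, Commun. Math. Phys. 52 (1977) 11.

[20] J. C. Collins, *Renormalization*, Cambridge University Press (1984).

[21] M. Henneaux and C. Teitelboim, *Quantization of Gauge Systems*, Princeton University Press (1992).

[22] G. 't Hooft and M. Veltman, Nucl. Phys. B 153 (1979) 365; G. Passarino and M. Veltman, Nucl. Phys. B 160 (1979) 151.

[23] S. Mandelstam, Phys. Rev. 115 (1959) 1741; R. E. Cutkosky, J. Math. Phys. 1 (1960) 429.
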